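\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\HS}{\BR^N_+}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Compressible flows in rough domains]{$L_1$ maximal regularity and global well-posedness for compressible viscous flows in rough domains with non-compact boundary}
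\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L_1$ in time, $B^s_{q,1}$ in space maximal regularity for the linearized compressible Navier--Stokes equations with the non-slip condition, for all $1<q<\infty$ and $-2+1/q<s<1/q$. The boundary need not be compact, and the reference density is only a positive pointwise multiplier. The interval for $s$ is optimal. In the range used for the nonlinear problem, our condition on the boundary is also necessary among compact $C^{1,\nu}$ boundaries. Taking the momentum as the datum, we deduce local well-posedness in the critical space $B^{N/q}_{q,1}\times B^{N/q-1}_{q,1}$ for all $N-1<q<\infty$, beyond the threshold $q=2N$ of the velocity formulation. For $q\ge2$, data which are small in this space and in $L_2\times W^{-1}_2$ give global solutions in all these domains, including exterior domains, half-spaces, layers and pipes. This extends theorems of Kuo--Shibata and Danchin--Tolksdorf.
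\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\BR^N$, $N\ge2$, be a domain. Neither $\Omega$ nor $\pd\Omega$ has to be bounded. A barotropic viscous fluid which adheres to the wall is governed by
\begin{equation}\label{NS}
\left\{\begin{aligned}
\pd_t\rho+\dv(\rho v)&=0&&\text{in }\Omega\times(0,T),\\
\pd_t(\rho v)+\dv(\rho v\otimes v)+Lv+\nabla P(\rho)&=0&&\text{in }\Omega\times(0,T),\\
v|_{\pd\Omega}=0,\qquad(\rho,\rho v)|_{t=0}&=(\rho_0,m_0).
\end{aligned}\right.
\end{equation}
Here $P\in C^\infty(0,\infty)$, and $L=-\alpha\Delta-\beta\nabla\dv$ is the Lam\'e operator with constants $\alpha>0$, $\alpha+\beta>0$. The associated linear problem at a density $\eta_0(x)$ is the generalized Stokes system
\begin{equation}\label{St}
\left\{\begin{aligned}
\pd_ta+\eta_0\dv u&=F&&\text{in }\Omega\times(0,T),\\
\pd_t(\eta_0u)+Lu+\nabla(P'(\eta_0)a)&=G&&\text{in }\Omega\times(0,T),\\
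u|_{\pd\Omega}=0,\qquad(a,\eta_0u)|_{t=0}&=(a_0,m_0).
\end{aligned}\right.
\end{equation}
Kuo and Shibata \cite{KS} proved $L_1$-$B^s_{q,1}$ maximal regularity for \eqref{St} when $\pd\Omega$ is compact and of class $C^3$. They assume $-1+1/q<s<1/q$ if $\eta_0$ is constant, and $N-1<q<2N$, $N/q-1\le s<1/q$ otherwise. They leave open the case of non-compact boundaries and the existence of global solutions in exterior domains. We treat both questions, and we determine the range of $s$ and the boundary regularity for which the linear theorem holds.

We write $B^\tau=B^\tau_{q,1}(\Omega)$ for scalar and vector functions alike, and $\CH^s=B^{s+1}\times B^s$. For $\tau\ge1/q$, $B^\tau_D$ is the subspace of $B^\tau$ with zero trace. The algebra $\CM^\tau$ consists of those $b\in L_\infty$ for which $f\mapsto bf$ extends from smooth functions to a bounded operator on $B^\tau$. Its norm is $\|b\|_{L_\infty}$ plus the operator norm.

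\subsection{$L_1$ maximal regularity for the linear problem}

\begin{dfn}\label{def}
The domain $\Omega$ is \emph{uniformly $C^1$} if for every $\eps>0$ there is $r_\eps>0$ with the following property. For each $x_0\in\pd\Omega$, in suitable Cartesian coordinates centred at $x_0$, $\Omega$ coincides in the ball $B(x_0,r_\eps)$ with $\{x_N>\phi(x')\}$, where $\phi\in C^1(\BR^{N-1})$, $\phi(0)=0$ and $|\nabla\phi|\le\eps$. Let $n$ be the outer unit normal and put
\[
\omega_p(t)=\sup_{x_0\in\pd\Omega}\Bigl(t^{1-N}\iint_{x,y\in\pd\Omega\cap B(x_0,1),\ |x-y|<t}|n(x)-n(y)|^p\,dS_x\,dS_y\Bigr)^{1/p}.
\]
Let $s<1/q$ and $\theta=s+1-1/q$. If $\theta>0$, a uniformly $C^1$ domain is called \emph{$(q,s)$-admissible} when
\begin{equation}\label{adm}
\int_0^1t^{-\theta}\omega_p(t)\frac{dt}t<\infty,\qquad p=\max\Bigl\{q,\frac{N-1}\theta\Bigr\}.
\end{equation}
If $\theta=0$, we require this for some larger $s$. If $\theta<0$, every uniformly $C^1$ domain is called $(q,s)$-admissible.
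\end{dfn}

Uniform $C^{1,\nu}$ domains with $\nu>\theta$ are admissible, and so is $\BR^N$. For a compact boundary, \eqref{adm} says that $n\in B^\theta_{p,1}(\pd\Omega)$. We have $p=q$ exactly when $s\ge N/q-1$.

\begin{thm}\label{T1}
Let $1<q<\infty$ and $-2+1/q<s<1/q$, and let $\Omega$ be $(q,s)$-admissible. Assume $0<\rho_1\le\eta_0\le\rho_2$ and $\eta_0,P'(\eta_0)\in\CM^{s+1}$. Then for all $T>0$, $(a_0,m_0)\in\CH^s$ and $(F,G)\in L_1((0,T),\CH^s)$, problem \eqref{St} has exactly one solution with
\[
(a,\eta_0u)\in W^1_1((0,T),\CH^s),\qquad u\in L_1((0,T),B^{s+2}_D).
\]
With $C$ and $\gamma$ independent of $T$ and of the data,
\begin{multline*}
\|(a,\eta_0u)\|_{W^1_1((0,T),\CH^s)}+\|u\|_{L_1((0,T),B^{s+2})}\\
\le Ce^{\gamma T}\bigl(\|(a_0,m_0)\|_{\CH^s}+\|(F,G)\|_{L_1((0,T),\CH^s)}\bigr).
\end{multline*}
\end{thm}

\begin{remark}
Under the hypotheses of \cite[Theorem 1]{KS}, the functions $\eta_0^{\pm1}$ also multiply $B^s$. Then $\eta_0u$ may be replaced by $u$, so Theorem \ref{T1} contains that result. Our multiplier assumption says only that the products $\eta_0\dv u$ and $P'(\eta_0)a$ stay in $B^{s+1}$. It requires no limit of $\eta_0$ at infinity, and for $s<-1+1/q$ it allows jumps.
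\end{remark}

\begin{thm}\label{T2}
Let $1<q<\infty$ and $\eta_0=1$.

\textup{(1)} For $\Omega=\HS$, the conclusion of Theorem \ref{T1} is false for every $s\ge1/q$, even with $a_0=m_0=F=0$. It is also false for $s=-2+1/q$, below which $B^{s+2}$ has no trace.

\textup{(2)} Let $N/q-1\le s<1/q$, and let $\pd\Omega$ be compact and of class $C^{1,\nu}$ for some $\nu>0$. The conclusion of Theorem \ref{T1} holds if and only if $n\in B^{s+1-1/q}_{q,1}(\pd\Omega)$.
\end{thm}

\subsection{Local and global well-posedness of the Navier--Stokes equations}
Fix a constant $\rho_*>0$. A \emph{solution on $[0,T]$} is a distributional solution of \eqref{NS} with
\begin{equation}\label{class}
(\rho-\rho_*,\rho v)\in C([0,T],\CH^s),\quad\inf\rho>0,\quad v\in E_T:=L_1((0,T),B^{s+2}_D).
\end{equation}
We shall see in \eqref{L2loc} that $\rho v\otimes v$ is then locally integrable.

\begin{thm}\label{T3}
Let $N-1<q<\infty$ and $N/q-1\le s<1/q$, and let $\Omega$ be $(q,s)$-admissible. For all $(\rho_0-\rho_*,m_0)\in\CH^s$ with $\inf\rho_0>0$, there is $T>0$ such that \eqref{NS} has exactly one solution on $[0,T]$. The same $T$ serves for all nearby data, and the solution depends continuously on the data in the norms of \eqref{class}.
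\end{thm}

\begin{thm}\label{T4}
In the setting of Theorem \ref{T3}, assume $P'(\rho_*)>0$ and $q\ge2$. There are $c,C>0$ such that, if
\[
I_0:=\|(\rho_0-\rho_*,m_0)\|_{\CH^s}+\|\rho_0-\rho_*\|_{L_2}+\|m_0\|_{W^{-1}_2}\le c,
\]
then the solution exists for all time and
\[
\sup_{t\ge0}\Bigl(\|(\rho-\rho_*,\rho v)(t)\|_{\CH^s}+\int_t^{t+1}\|v\|_{B^{s+2}}\,d\tau\Bigr)\le CI_0.
\]
\end{thm}

\begin{remark}
The condition $q\ge2$ is automatic for $N\ge3$. The first term of $I_0$ controls the other two if $q=2$ or $|\Omega|<\infty$. Critical data with a smaller exponent $q\ge1$ are covered by embedding. For instance, smallness in $B^{N/2}_{2,1}\times B^{N/2-1}_{2,1}$ alone gives a global solution in every uniform $C^{1,\nu}$ domain. We do not prove that the stronger regularity of such data persists, and we obtain no decay rate.
\end{remark}

\subsection{Earlier work}
Matsumura and Nishida \cite{MN} constructed global solutions for small $H^3$ data in three-dimensional exterior domains and in the half-space. The $L_p$-$L_q$ theory with $p>1$ is due to Enomoto and Shibata \cite{ES} in uniform domains, and Shibata \cite{S} used it for global solutions in exterior domains. These results do not reach critical regularity.

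The critical theory in $\BR^N$ began with Danchin \cite{D00}. For $(\rho_0-\rho_*,v_0)$ in $\dot B^{N/q}_{q,1}\times\dot B^{N/q-1}_{q,1}$, the problem is locally well-posed if $q<2N$ \cite{D14} and ill-posed if $q\ge2N$ \cite{CMZ,IO}. Guo, Song and Yang \cite{GSY} and Chen and Guo \cite{CG} have recently obtained global solutions for all $q<2N$ when $N\le4$, using the momentum at low frequencies. Their low frequency hypotheses differ from ours, and Theorem \ref{T4} does not contain their results.

In smooth bounded domains, Danchin and Tolksdorf \cite{DT} proved local and small data global well-posedness for $s=N/q-1$, $N-1<q<2N$. They allow density dependent viscosities and prove exponential decay, neither of which is considered here. Local results in unbounded domains are in \cite{KSh} for the half-space, in \cite{COS} for nearly flat half-spaces, and in \cite{KS} for compact boundaries. Multiplier conditions on rough boundaries go back to Maz'ya and Shaposhnikova \cite{MS}. Breit and Gaudin \cite{BG} developed them in Besov spaces for the incompressible Stokes system in bounded domains. We take from these works the flattening map and the idea of recovering $n$ from the gradient of a solution.

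\subsection{Why the momentum?}
The bound $q<2N$ is needed for $B^{N/q}_{q,1}$ to multiply $B^{N/q-1}_{q,1}$. In the Lagrangian equations of \cite{St,D14}, this product occurs only in the term $\rho_0\pd_tu$. We avoid it by regarding $L\rho_0^{-1}$ as a generator acting on the momentum. Xu \cite{Xu} observed in $\BR^N$ that the negative order spaces adapted to $\rho_0^{-1}L$ are normed by a Besov norm of $\rho_0u$, and our Section \ref{s4} combines this idea with the method of Da Prato and Grisvard \cite{DG}. There is no conflict with \cite{CMZ,IO}, where it is the velocity that is measured in the space of negative order.

Two further devices are used. To localize without summing Besov norms, we place all coordinate patches side by side in a single bent half-space. To obtain global solutions, we do not try to bound $\int_0^\infty\|\nabla v\|_{L_\infty}dt$. We prove that the $\CH^s$ norm is damped up to an $L_2$ term, control that term by the energy, and restart the Lagrangian coordinates at regular intervals.

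\section{Preparations}

\subsection{Symbols and Besov spaces}
We write $Du$ for the Jacobian matrix and take the divergence of a matrix row by row. With $\BS(M)=\alpha M+\beta(\tr M)I$ we have $Lu=-\dv\BS(Du)$. The space $W^1_{q,0}$ is the closure of $C_0^\infty$ in $W^1_q$, and $W^{-1}_q$ is the dual of $W^1_{q',0}$. Extension by zero and Plancherel's theorem give
\begin{equation}\label{coer}
\int\BS(DV):D\bar V\ge\min\{\alpha,\alpha+\beta\}\|DV\|_{L_2}^2\qquad(V\in W^1_{2,0}).
\end{equation}

Besov spaces on a domain $O$ are defined by restriction. We use the following standard facts for the region $O$ above a Lipschitz graph; see \cite{BL,JK,Ry,Tr}. They pass to uniformly $C^1$ domains by the retraction of Subsection \ref{loc}.

\begin{itemize}
\item[(B1)] One extension operator serves all $W^k_q(O)$, $k\in\mathbb Z$, and all $B^\tau_{q,r}(O)$. Hence the real interpolation formulas, the embeddings, the density of $C_0^\infty(\overline O)$ for $r<\infty$, and the Fatou property carry over from $\BR^N$.
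\item[(B2)] For $\tau>0$, $f\in B^{\tau+1}$ if and only if $f,\nabla f\in B^\tau$, and $B^{\tau-1}=\{f+\dv h: f,h\in B^\tau\}$, with equivalent norms. For $0<\tau<1$, $B^\tau$ has its usual description by first differences.
\item[(B3)] $(L_q,W^1_{q,0})_{\tau,1}$ equals $B^\tau$ if $0<\tau<1/q$, and $B^\tau_D$ if $1/q<\tau<1$.
\item[(B4)] For $1/q<\tau<1+1/q$, the trace maps $B^\tau$ into $B^{\tau-1/q}_{q,1}(\pd O)$, and the zero trace subspace of $B^\tau_{q,q}$ is reflexive with dual $B^{-\tau}_{q',q'}$.
\end{itemize}

\subsection{Products, composite functions and changes of variables}
Interpolation with $L_q$ gives $\CM^\sigma\hookrightarrow\CM^\tau$ for $0<\tau<\sigma$. Moreover,
\begin{equation}\label{inv}
\eta\in\CM^\tau,\quad0<\tau<1,\quad|\eta|\ge\rho_1>0\quad\Longrightarrow\quad\eta^{-1}\in\CM^\tau,
\end{equation}
with a corresponding bound. Indeed, first differences satisfy $f\Delta_h\eta=\Delta_h(\eta f)-\eta(\cdot+h)\Delta_hf$, so that $|\Delta_h(f/\eta)|\le C(|\Delta_hf|+|\Delta_h(\eta f)|)$.

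If $\sigma\ge N/q$, then $B^\sigma$ is an algebra of bounded continuous functions. If in addition $g$ is a smooth function of several variables with $g(0)=0$, then $f\mapsto g(f)$ is Lipschitz in $B^\sigma$ on bounded sets of functions with values in a fixed compact subset of the domain of $g$ \cite[Chapters 4, 5]{RS}.

Let $\Phi:O\to O'$ be bi-Lipschitz, with $Z=D\Phi-I$ small, and let $J=\det D\Phi$. Put $\hat f=f\circ\Phi$ and $\Phi^\sharp g=J\hat g$. The latter extends to $g\in W^{-1}_q$ by $\langle\Phi^\sharp g,\hat\varphi\rangle=\langle g,\varphi\rangle$. The chain rule gives Piola's identity $\Phi^\sharp\dv h=\dv(\hat h\cof D\Phi)$. In particular,
\begin{equation}\label{piola}
\Phi^\sharp(Lv+\nabla a)=L\hat v-\dv\bigl(\CQ(Z)D\hat v-\hat a\cof(I+Z)\bigr),
\end{equation}
where
\[
\CQ(Z)M=\BS\bigl(M(I+Z)^{-1}\bigr)\cof(I+Z)-\BS(M).
\]
The function $\CQ$ is analytic near $0$, and $\CQ(0)=0$.

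\begin{lem}\label{change}
Let $0<\sigma<2$ and let $\|Z\|_{\CM^\sigma(O)}$ be sufficiently small. Then $f\mapsto\hat f$ is an isomorphism $B^\tau(O')\to B^\tau(O)$ for $0<\tau\le\sigma+1$, and $\Phi^\sharp$ is an isomorphism $B^{\sigma-1}(O')\to B^{\sigma-1}(O)$. For fixed $O$ and $O'$, the bounds do not depend on $\Phi$.
\end{lem}
\begin{proof}
Composition is an isomorphism on $L_q$ and on $W^1_q$. By interpolation, the set of $\tau>0$ for which the assertion holds is an interval containing $(0,1)$. A Neumann series shows that $(D\Phi)^{-1}\in\CM^\sigma$. By the chain rule and (B2), the interval therefore contains $\tau+1$ whenever it contains $\tau\le\sigma$. So it contains $(0,\sigma+1]$. The assertion on $\Phi^\sharp$ follows from (B2) and Piola's identity.
\end{proof}

\subsection{Reduction to one bent half-space}\label{loc}
Let $\Omega$ be uniformly $C^1$. Fix $\eps\in(0,1)$ and $r>0$ with $20r\le\min\{1,r_\eps\}$. Take the balls of radius $3r$ about a maximal $r$-separated subset of $\pd\Omega$, and the balls of radius $r$ about a maximal $r/2$-separated subset of $\{x\in\Omega:\operatorname{dist}(x,\pd\Omega)\ge r\}$. Enumerate all of them as $V_j$, with centres $x_j$. They have bounded overlap, and there are real $\zeta_j\in C_0^\infty(V_j)$, with derivatives bounded uniformly in $j$, such that $\sum\zeta_j^2=1$ on $\overline\Omega$.

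For a boundary ball, let $O_j$ and $\phi_j$ be the rotation and the function given by Definition \ref{def}, and put $z_j=20je_1$. For an interior ball, put $O_j=I$, $\phi_j=0$ and $z_j=20je_1+2e_N$. Choose $\chi\in C_0^\infty(\{|z'|<4\})$ equal to $1$ for $|z'|\le3$, and set
\begin{gather*}
\Theta_j(z)=x_j+rO_j(z-z_j),\qquad\phi(z')=\sum_j\chi(z'-z_j')\,r^{-1}\phi_j\bigl(r(z'-z_j')\bigr),\\
\Omega_+=\{z_N>\phi(z')\}.
\end{gather*}
Then $|\nabla\phi|\le C\eps$, the balls $\Theta_j^{-1}V_j$ are disjoint, and $\Theta_j$ maps $\Omega_+\cap\Theta_j^{-1}V_j$ onto $\Omega\cap V_j$. Define
\[
\CE f=\sum_j(\zeta_jf)\circ\Theta_j,\qquad\CR g=\sum_j\zeta_j\,(g\circ\Theta_j^{-1}).
\]
For vector fields, the $j$th terms are multiplied by $O_j^\top$ and $O_j$, respectively. The symbol $\CE'$ stands for any operator formed like $\CE$ from matrices in $C_0^\infty(V_j)$ with derivatives bounded uniformly in $j$.

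By bounded overlap, these operators and their transposes are bounded on $W^k_q(\BR^N)$ for all $k\ge0$ and $1<q<\infty$. By duality and interpolation, they are bounded on all $W^k_q$ and $B^\tau_{q,r}$. They are compatible with restriction to $\Omega$ and $\Omega_+$, and they preserve zero traces. We have $\CR\CE=I$ on $\Omega$. Since $L$ commutes with rotations,
\begin{equation}\label{comm}
\begin{gathered}
\nabla\CE a=r\CE\nabla a+\CE'a,\qquad\dv\CE u=r\CE\dv u+\CE'u,\\
L\CE u=r^2\CE Lu+\CE'(u,Du).
\end{gathered}
\end{equation}

\begin{lem}\label{flat}
Let $-1<s<1/q$, let $\Omega$ be $(q,s)$-admissible, and let $\delta>0$. For suitable $\eps$ and $r$, there is a bi-Lipschitz map $\Phi:\HS\to\Omega_+$ with $\|D\Phi-I\|_{\CM^{s+1}(\HS)}\le\delta$.
\end{lem}
\begin{proof}
Put $\sigma=s+1$ and $h=\nabla\phi$. Constants in this proof do not depend on $\eps$ or $r$. With a mollifier $\varrho$ supported in the unit ball, let
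\[
\Phi(x)=\Bigl(x',\ x_N+\int\varrho(z')\phi(x'-x_Nz')\,dz'\Bigr).
\]
For small $\eps$ this is bi-Lipschitz onto $\Omega_+$. Each entry $b$ of $D\Phi-I$ has the form $b(\cdot,t)=K_t*h$, where $K_t=t^{1-N}K(\cdot/t)$ and $K$ is a smooth vector function supported in the unit ball. Each derivative of $b$ of order $l\ge1$ has the form $t^{-l}\tilde K_t*h$ with $\int\tilde K=0$. In particular, $|\nabla^lb|\le C\eps x_N^{-l}$.

By Hardy's inequality, multiplication by $b$ has norm at most $C\eps$ on $L_q$ and on $W^1_{q,0}$. By (B3), this settles the case $\sigma<1/q$. The case $\sigma=1/q$ follows from that of a larger $\sigma$. So let $\theta=\sigma-1/q\in(0,1)$.

\emph{Step 1: decomposition of $b$.} For $0<t\le1$ let
\[
\varpi(t)^p=\sup_{z'}t^{1-N}\iint_{|x'-z'|<1,\ |x'-y'|<2t}|h(x')-h(y')|^p\,dx'dy'.
\]
Differences of $\nabla\phi_j$ are bounded by a constant times those of $n$. Rescaling therefore gives $\varpi(t)\le C(\eps t+r^{-(N-1)/p}\omega_p(3rt))$. Put $c_k=2^{k\theta}\varpi(2^{1-k})$ for $k\ge1$. Then
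\begin{equation}\label{ck}
\sum_{k\ge1}c_k\le C\eps+Cr^{\theta-(N-1)/p}\int_0^{6r}t^{-\theta}\omega_p(t)\frac{dt}t.
\end{equation}
As $\theta\ge(N-1)/p$, the right side can be made arbitrarily small. Since $\int\tilde K=0$, Jensen's inequality gives, for $l=1,2$ and each unit cube $Q'\subset\BR^{N-1}$,
\[
\|\nabla^lb(\cdot,t)\|_{L_p(Q')}\le Ct^{-l}\varpi(t),\qquad\|\nabla^lb(\cdot,t)\|_{L_\infty}\le Ct^{-l-(N-1)/p}\varpi(t).
\]
Take a smooth nondecreasing $\psi\ge1/2$ with $\psi(t)=t$ for $t\ge1$. Set $b^{(k)}(x)=b(x',2^{-k}\psi(2^kx_N))$ and $b_k=b^{(k)}-b^{(k-1)}$. Then $b=b^{(0)}+\sum_{k\ge1}b_k$ and $\|b^{(0)}\|_{W^2_\infty}\le C\eps$. The function $b_k$ vanishes for $x_N\ge2^{1-k}$. Elsewhere it is the integral of $\pd_Nb(x',\cdot)$ between two points of $[2^{-k-1},2^{1-k}]$. Hence, for $l=0,1,2$,
\begin{equation}\label{bk}
\|\nabla^lb_k\|_{L_\infty}\le C2^{kl}c_k,\qquad\|\nabla^lb_k(\cdot,t)\|_{L_p(Q')}\le C2^{k(l-\theta)}c_k.
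\end{equation}

\emph{Step 2: products.} Let $f\in B^\sigma(\HS)$. The Littlewood--Paley decomposition of an extension gives $f=\sum_{m\ge0}f_m$, with $\|f_m\|_{W^l_q}\le2^{m(l-\sigma)}d_m$ for $0\le l\le4$ and $\sum d_m\le C\|f\|_{B^\sigma}$. We shall use
\begin{equation}\label{GN}
\|g\|_{B^\sigma}\le C\|g\|_{L_q}^{1-\sigma/2}\|g\|_{W^2_q}^{\sigma/2}.
\end{equation}
If $m\ge k$, the first bound in \eqref{bk} gives $\|b_kf_m\|_{W^l_q}\le C2^{m(l-\sigma)}c_kd_m$ for $l\le2$.

Suppose $m<k$, and define $1/p_*=1/q-1/p$. Since $\theta\ge(N-1)/p$, we have $B^\theta_{q,1}(Q')\hookrightarrow L_{p_*}(Q')$. Apply the trace theorem and \eqref{GN} on each cube $Q'\times(0,1)$ of a unit grid, and sum by H\"older's inequality. This gives
\[
\Bigl(\sum_{Q'}\sup_{0<t<1}\|\nabla^if_m(\cdot,t)\|_{L_{p_*}(Q')}^q\Bigr)^{1/q}\le C2^{mi}d_m\le C2^{ki}d_m\qquad(i\le2).
\]
By the second bound in \eqref{bk} and the size of the support of $b_k$,
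\[
\|b_kf_m\|_{W^l_q}\le C2^{-k/q}2^{k(l-\theta)}c_kd_m=C2^{k(l-\sigma)}c_kd_m\qquad(l\le2).
\]
In both cases \eqref{GN} yields $\|b_kf_m\|_{B^\sigma}\le Cc_kd_m$. Summing over $k$ and $m$, we get $\|b\|_{\CM^\sigma}\le C(\eps+\sum c_k)$. Now use \eqref{ck}.
\end{proof}

\section{Spectral analysis of the Lam\'e equations}
Throughout, $1<q<\infty$ and $\Lambda=\alpha+L$ with the Dirichlet condition. We use two classical facts on strongly elliptic systems with constant coefficients; see \cite{ADN,DK}.
\begin{itemize}
\item[(E1)] On $\HS$, $\Lambda$ is an isomorphism of $W^{k+2}_q\cap W^1_{q,0}$ onto $W^k_q$ for $k=-1,0,1$.
\item[(E2)] Let $\Omega$ be uniformly $C^1$, $q\ge2$, and $\Omega_R=\Omega\cap B(y,R)$. If $u\in W^1_2(\Omega_2)$ vanishes on $\pd\Omega$ and $Lu+cu=f+\dv h$ with $c\in L_\infty$, then
\[
\|u\|_{W^1_q(\Omega_1)}\le C\bigl(\|(f,h)\|_{L_q(\Omega_2)}+\|u\|_{W^1_2(\Omega_2)}\bigr).
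\]
The constant depends on $c$, $y$ and $\Omega$ only through $\|c\|_{L_\infty}$ and the radii $r_\eps$.
\end{itemize}

\subsection{The half-space}
Let $\CG_-$ and $\CG_+$ be the inverses of $1-\Delta$ on $\HS$ with the Dirichlet and the Neumann condition. They map $W^k_q$ into $W^{k+2}_q$ for $k\ge0$. With $\Delta'$ the tangential Laplacian, put
\[
\Pi=2(1-\Delta')(\CG_+-\CG_-),\qquad K_0=\frac{I-\Pi}{\alpha+\beta}+\frac\Pi{2\alpha+\beta}.
\]
The operator $K_0$ will describe the damping of the density. Its two eigenvalues correspond to the essential Cosserat spectrum; compare \cite{Mi}.

\begin{lem}\label{half}
Let $0<\sigma<2$. On $\HS$, $\Lambda$ is an isomorphism of $B^{\sigma+1}_D$ onto $B^{\sigma-1}$, and $\Pi$ is a bounded projection on $B^\sigma$. For $a\in B^\sigma$ and $W=-\Lambda^{-1}\nabla a$,
\[
\|\dv W-K_0a\|_{B^\sigma}\le C\|a\|_{L_q}.
\]
\end{lem}
\begin{proof}
The first claim follows from (E1) by interpolation. The operator $\Pi$ is bounded on $L_q$ and $W^2_q$, hence on $B^\sigma$. After a tangential Fourier transform its kernel is $2\omega e^{-\omega(x_N+y_N)}$, where $\omega=(1+|\xi'|^2)^{1/2}$. Thus $\Pi^2=\Pi$.

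On $L_q$ we have $\CG_-\pd_j=\pd_j\CG_-$ for $j<N$, and $\CG_-\pd_N=\pd_N\CG_+$. Also $\pd_N^2\CG_+=(1-\Delta')\CG_+-I$. Therefore
\[
-\dv\CG_-\nabla=-\Delta'\CG_--\pd_N^2\CG_+=I-\tfrac12\Pi-\CG_-.
\]
Put $d=\dv W$. Since $\alpha W=-\CG_-\nabla(a-\beta d)$, we obtain
\[
\bigl[(\alpha+\beta)(I-\Pi)+(\alpha+\tfrac\beta2)\Pi\bigr]d=(I-\tfrac12\Pi)a-\CG_-(a-\beta d).
\]
The last term is bounded in $W^2_q$ by $C\|a\|_{L_q}$. Inverting the bracket proves the estimate.
\end{proof}

\subsection{The bent half-space}
\begin{lem}\label{bent}
Let $0<\sigma<2$, and let $\Phi:\HS\to\Omega_+$ satisfy $\|D\Phi-I\|_{\CM^\sigma}\le\delta$ with $\delta$ small. Suppose that $\Lambda u+\nabla a=g$ in $\Omega_+$, with $u\in W^1_{q,0}$, $a\in B^\sigma$ and $g\in B^{\sigma-1}$. Then $\|u\|_{B^{\sigma+1}}\le C(\|a\|_{B^\sigma}+\|g\|_{B^{\sigma-1}})$ and
\begin{equation}\label{bentK}
\|(\dv u)\circ\Phi-K_0\hat a\|_{B^\sigma(\HS)}\le C_0\delta\|\hat a\|_{B^\sigma(\HS)}+C(\|g\|_{B^{\sigma-1}}+\|a\|_{L_q}).
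\end{equation}
The constant $C_0$ and the smallness required of $\delta$ depend only on $N,q,\sigma,\alpha,\beta$.
\end{lem}
\begin{proof}
By \eqref{piola}, in $\HS$ we have
\[
\Lambda\hat u+\nabla\hat a=\Phi^\sharp g+\alpha(1-J)\hat u+\dv\bigl(\CQ(Z)D\hat u-\hat a(\cof(I+Z)-I)\bigr).
\]
The coefficients of $\hat u$, $D\hat u$ and $\hat a$ on the right are $O(\delta)$ in $\CM^\sigma(\HS)$. So the operator acting on $\hat u$ is a small perturbation of $\Lambda$, both from $W^1_{q,0}$ to $W^{-1}_q$ and from $B^{\sigma+1}_D$ to $B^{\sigma-1}$. It is invertible in both settings, whence $\hat u\in B^{\sigma+1}_D$ and
\[
\|\hat u+\Lambda^{-1}\nabla\hat a\|_{B^{\sigma+1}}\le C_0\bigl(\delta\|\hat a\|_{B^\sigma}+\|\Phi^\sharp g\|_{B^{\sigma-1}}\bigr).
\]
Since $(\dv u)\circ\Phi=\tr(D\hat u\,(I+Z)^{-1})$, Lemmas \ref{change} and \ref{half} finish the proof.
\end{proof}

\subsection{General domains}
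Let $\Sigma=\{\lambda:|\lambda|\ge1,\ |\arg\lambda|\le3\pi/4\}$. In order to study the dependence on the density, we allow complex measurable coefficients $\eta$ with
\begin{equation}\label{eta}
\rho_1\le|\eta|\le\rho_2,\qquad|\arg\eta|\le\pi/8.
\end{equation}
The next proof uses the exponential weights of Davies \cite{Da}, as does \cite{Xu}.

\begin{prop}\label{res}
Let $\Omega$ be uniformly $C^1$ and $\lambda\in\Sigma$. Then $\lambda\eta+L:W^1_{q,0}\to W^{-1}_q$ has an inverse $R(\lambda)$, and $u=R(\lambda)(f+\dv h)$ satisfies
\begin{equation}\label{resest}
|\lambda|^{1/2}\|u\|_{L_q}+\|Du\|_{L_q}\le C\bigl(|\lambda|^{-1/2}\|f\|_{L_q}+\|h\|_{L_q}\bigr).
\end{equation}
The constant depends on $\eta$ only through $\rho_1$ and $\rho_2$.
\end{prop}
\begin{proof}
The operator is its own transpose, so we may assume $q\ge2$. The dilated domain $|\lambda|^{1/2}\Omega$ is uniformly $C^1$ with the same $r_\eps$, so we may also assume $|\lambda|=1$.

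The values of $\lambda\eta$ and the positive real axis lie in one sector of opening $7\pi/8$. By \eqref{coer}, the form of $\lambda\eta+L$ becomes coercive on $W^1_{2,0}$ after multiplication by a unimodular constant. Let $u$ be a solution in $W^1_{2,0}$ or in $W^1_{q,0}$, and let $w=e^{-\delta|x-y|}$. Testing with $w^2\bar u$ produces this form at $wu$, up to an error $O(\delta)\|wu\|_{W^1_2}^2$. For a fixed small $\delta$ we conclude that $\|wu\|_{W^1_2}\le C\|w(f,h)\|_{L_2}$. By (E2),
\[
\|u\|_{W^1_q(\Omega\cap B(y,1))}\le C\|(f,h)\|_{L_q(\Omega\cap B(y,2))}+C\Bigl(\int_\Omega e^{-2\delta|x-y|}|(f,h)|^2dx\Bigr)^{1/2}.
\]
Take the $L_q$ norm in $y$ and use Young's inequality in $L_{q/2}$. This proves \eqref{resest}, and hence uniqueness. Existence follows from the Lax--Milgram lemma for compactly supported $f,h$, and then by density.
\end{proof}

\begin{prop}\label{ell}
Let $-2+1/q<s<1/q$, $s\ne-1$, and let $\Omega$ be $(q,s)$-admissible. Then $\Lambda:B^{s+2}_D\to B^s$ is an isomorphism.
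\end{prop}
\begin{proof}
First let $s>-1$ and $g\in B^s$. Proposition \ref{res} gives a unique $u\in W^1_{q,0}$ with $\Lambda u=g$. By \eqref{comm}, $\Lambda\CE u=\CE'(g,u,Du)$. If $u\in B^{s+1}$, then Lemmas \ref{flat} and \ref{bent} and the identity $u=\CR\CE u$ give
\[
\|u\|_{B^{s+2}}\le C(\|g\|_{B^s}+\|u\|_{B^{s+1}}).
\]
For $s<0$ this suffices, because $W^1_q\hookrightarrow B^{s+1}$. For $s\ge0$, apply the argument first with $s'=(s-1)/2\in(-1,0)$. The same map $\Phi$ serves, since $\CM^{s+1}\hookrightarrow\CM^{s'+1}$. As $s'+2\ge s+1$, this bounds $\|u\|_{B^{s+1}}$, and the claim follows.

Every uniformly $C^1$ domain is $(q',s')$-admissible for $-1<s'<-1+1/q'$. By the first part and real interpolation, $\Lambda$ maps the zero trace subspace of $B^\tau_{q',q'}$ isomorphically onto $B^{\tau-2}_{q',q'}$ for $1<\tau<1+1/q'$. Transposing by (B4), we get the same statement with exponent $q$ for $1/q<\tau<1$. Another real interpolation gives the assertion for $s<-1$.
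\end{proof}

\section{$L_1$ integrability for the Lam\'e semigroup}\label{s4}
Consider
\begin{equation}\label{lame}
\pd_t(\eta u)+Lu=G,\qquad u|_{\pd\Omega}=0,\qquad\eta u|_{t=0}=m_0.
\end{equation}

\begin{prop}\label{L1}
Let $q,s,\Omega$ be as in Theorem \ref{T1}. Let $\eta$ satisfy \eqref{eta} and, if $s\ge0$, let $\|\eta\|_{\CM^{s+1}}\le\rho_3$. For $m_0\in B^s$ and $G\in L_1((0,T),B^s)$, problem \eqref{lame} has a unique solution $u\in E_T$ with $\eta u\in W^1_1((0,T),B^s)$. For all $\gamma\ge2$,
\begin{multline}\label{L1est}
\sup_{t\le T}e^{-\gamma t}\|\eta u(t)\|_{B^s}+\int_0^Te^{-\gamma t}\|u\|_{B^{s+2}}dt\\
\le C\Bigl(\|m_0\|_{B^s}+\int_0^Te^{-\gamma t}\|G\|_{B^s}dt\Bigr).
\end{multline}
The constant is independent of $T$ and $\gamma$, and depends on $\eta$ only through $\rho_1,\rho_2,\rho_3$. For $s>-1$, the operator $(m_0,G)\mapsto u\in E_T$ is, in operator norm, a locally Lipschitz function of real $\eta\in\CM^{s+1}$ with $\inf\eta>0$.
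\end{prop}
\begin{proof}
\emph{Step 1: the semigroup.} Let $Y_0=W^{-1}_q$ and $Y_1=\eta W^1_{q,0}$, with $\|\eta u\|_{Y_1}=\|u\|_{W^1_q}$. The space $Y_1$ is dense in $L_q$, hence in $Y_0$. Let $A=2+L\eta^{-1}$ with domain $Y_1$. For $\lambda\in\Sigma$ we have $(\lambda-2+A)^{-1}=\eta R(\lambda)$, and $\lambda\eta R(\lambda)=I-LR(\lambda)$ is uniformly bounded on $Y_0$. So $A$ is invertible and $e^{-tA}$ is a bounded analytic semigroup. Put
\begin{equation}\label{S}
S(t)=e^{2t}\eta^{-1}e^{-tA}=\frac1{2\pi i}\int_{\pd\Sigma}e^{\lambda t}R(\lambda)\,d\lambda.
\end{equation}
For $|\tau|<1$ let $Y^\tau=(Y_0,Y_1)_{\vartheta,1}$, where $\vartheta=(1+\tau)/2$. By analyticity, $Ae^{-tA}$ maps $Y_0$ into $Y^\tau$ with norm $O(t^{-1-\vartheta})$, and $Y_1$ into $Y^\tau$ with norm $O(t^{-\vartheta})$. In terms of the $K$-functional, we recover the estimate of Da Prato and Grisvard:
\begin{equation}\label{DG}
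\int_0^\infty\|Ae^{-tA}m\|_{Y^\tau}dt\le C\int_0^\infty t^{-\vartheta}K(t,m)\frac{dt}t=C\|m\|_{Y^\tau}.
\end{equation}

\emph{Step 2: the spaces $Y^\tau$.} Let $\lambda\ge1$. For $m=\eta u\in Y_1$ we have $u=R(\lambda)(\lambda m+Lu)$, so \eqref{resest} gives
\[
\|m\|_{L_q}\le C(\lambda^{1/2}\|m\|_{Y_0}+\lambda^{-1/2}\|m\|_{Y_1}).
\]
For $m\in L_q$, the splitting $m=LR(\lambda)m+\lambda\eta R(\lambda)m$ gives $K(\lambda^{-1},m)\le C\lambda^{-1/2}\|m\|_{L_q}$. Thus $L_q$ is of class $1/2$ between $Y_0$ and $Y_1$. By reiteration \cite[Theorem 3.5.3]{BL},
\[
Y^\tau=(W^{-1}_q,L_q)_{1+\tau,1}=B^\tau\quad(\tau<0),\qquad Y^\tau=\eta\,(L_q,W^1_{q,0})_{\tau,1}\quad(\tau>0).
\]
By (B3), $Y^\tau=\eta B^\tau_D$ for $1/q<\tau<1$. If $s\ge0$, then (B3) and \eqref{inv} give $Y^\tau=B^\tau$ for $0<\tau<1/q$, and reiteration gives the same for $\tau=0$. So $Y^s=B^s$ whenever $s>-1$. In particular,
\begin{equation}\label{etaf}
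\|\eta f\|_{B^s}\le C\|f\|_{W^1_q}\qquad(f\in W^1_{q,0}).
\end{equation}

\emph{Step 3: integrability.} We claim that for $m\in B^s\cap Y_0$,
\begin{equation}\label{Sint}
\int_0^\infty e^{-2t}\|S(t)m\|_{B^{s+2}}dt\le C\|m\|_{B^s}.
\end{equation}
Write $u=e^{-2t}S(t)m$ and $g=Ae^{-tA}m$. Then $u=R(2)g$ and $\Lambda u=g+(\alpha-2\eta)u$. If $s>-1$, Propositions \ref{res} and \ref{ell} and \eqref{etaf} give $\|u\|_{B^{s+2}}\le C\|g\|_{B^s}$, and \eqref{DG} with $\tau=s$ applies.

If $s<-1$, put $U=\Lambda^{-1}m$, so that $\|U\|_{B^{s+2}}\le C\|m\|_{B^s}$. Then
\[
A^{-1}m=\eta U+A^{-1}\bigl((\alpha-2\eta)U\bigr)
\]
has norm at most $C\|m\|_{B^s}$ in $Y^{s+2}=\eta B^{s+2}_D$. Since $\eta u=Ae^{-tA}A^{-1}m$, we may apply \eqref{DG} with $\tau=s+2$.

The case $s=-1$ follows by interpolation from nearby values, for which $\Omega$ is admissible. Here we use $(L_1(X_0),L_1(X_1))_{\vartheta,1}=L_1((X_0,X_1)_{\vartheta,1})$.

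\emph{Step 4: existence and uniqueness.} For $m_0\in Y_1$ and $G\in C([0,T],Y_1)$, the function $u(t)=S(t)m_0+\int_0^tS(t-\tau)G(\tau)d\tau$ solves \eqref{lame}. Fubini's theorem and \eqref{Sint} bound the integral in \eqref{L1est}. The identity $\eta u(t)=m_0+\int_0^t(G-Lu)d\tau$ bounds the supremum and $\pd_t(\eta u)$. General data follow by density.

If $u$ solves the homogeneous problem, then $U=\int_0^tu\,d\tau$ satisfies $\Lambda U=\alpha U-\eta u\in L_1((0,T),L_q)$. By Propositions \ref{res} and \ref{ell}, $U\in L_1((0,T),W^1_{q,0})$; if $s=-1$, use a slightly smaller $s$ here. Thus $y=e^{-2t}\eta U$ is a strong solution of $y'+Ay=0$, $y(0)=0$ in $Y_0$. Hence $u=0$.

\emph{Step 5: dependence on $\eta$.} Let $\eta$ be real and $0<\|h\|_{\CM^{s+1}}\le\rho_1/8$. Put $\ell=\rho_1/(4\|h\|_{\CM^{s+1}})\ge2$. For $|\zeta|\le\ell$, the coefficients $\eta+\zeta h$ satisfy our hypotheses with uniform constants. By \eqref{S}, the corresponding $S_\zeta(t)m$ is holomorphic in $\zeta$ with values in $W^1_q$. Therefore
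\[
S_1(t)m-S_0(t)m=\frac1{2\pi i}\oint_{|\zeta|=\ell}S_\zeta(t)m\,\frac{d\zeta}{\zeta(\zeta-1)}.
\]
By Fubini's theorem, $S_1-S_0$ satisfies \eqref{Sint} with constant $C/\ell$. This proves the last assertion.
\end{proof}

\section{$L_1$ maximal regularity of the Stokes equations. Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $|f|_\tau=\int_0^Te^{-\gamma t}\|f\|_{B^\tau}dt$. Given $a\in L_1((0,T),B^{s+1})$, solve \eqref{lame} with $\eta=\eta_0$ and right side $G-\nabla(P'(\eta_0)a)$. Then put $\tilde a=a_0+\int_0^t(F-\eta_0\dv u)d\tau$. By \eqref{L1est},
\[
|\tilde a|_{s+1}\le C\gamma^{-1}\bigl(\|(a_0,m_0)\|_{\CH^s}+|F|_{s+1}+|G|_s+|a|_{s+1}\bigr).
\]
For $\gamma=\max\{2,2C\}$, the affine map $a\mapsto\tilde a$ is a contraction. Its fixed points correspond exactly to the solutions of \eqref{St}. The estimate follows from the last inequality, \eqref{L1est} and the equations.
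\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We work on the time interval $(0,1)$. For $w\in B^{s+2}_D$, the stationary pair $(0,w)$ solves \eqref{St} with data
\begin{equation}\label{stat}
(a_0,m_0,F,G)=(0,w,\dv w,Lw).
\end{equation}

(1) Let $s\ge1/q$, and take $g\in C_0^\infty(\overline{\HS})$ with nonzero trace. Let $(a,u)$ be the solution given by Theorem \ref{T1} in $\CH^0$ for the data $(0,g,0,0)$, extended by zero to $t<0$. The averages $k\int_0^{1/k}(a,u)(t-\tau)d\tau$ solve \eqref{St} with data $(0,0,0,k1_{(0,1/k)}g)$. If the theorem held for $s$, they would be bounded in $L_1((0,1),B^{s+1}\times B^{s+2})$. They converge to $(a,u)(t)$ in $\CH^0$ for each $t>0$. By the Fatou property, $(a,u)$ would lie in the same $L_1$ space, and the equation would give $u\in C([0,1],B^s)$. The trace is continuous on $B^s$ and vanishes on $u(t)$ for almost all $t$. It would thus vanish on $u(0)=g$, a contradiction.

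Let $s=-2+1/q$ and suppose that the theorem holds. For any $w\in B^{1/q}$, solve \eqref{St} with the data \eqref{stat}. Then $w\mapsto\int_0^1u\,dt$ is a bounded projection of $B^{1/q}$ onto the kernel of the trace. But the trace maps $B^{1/q}_{q,1}(\HS)$ onto $L_q(\BR^{N-1})$ and has no bounded linear right inverse \cite{BuG}. So its kernel is not complemented.

(2) Sufficiency is Theorem \ref{T1}. For necessity, choose $\tilde q>q$ with $N/\tilde q<\nu$, and put $\tilde s=N/\tilde q-1$. Then $\Omega$ is $(\tilde q,\tilde s)$-admissible, and the spaces with indices $(q,s)$ embed into those with indices $(\tilde q,\tilde s)$.

Fix $x_0\in\pd\Omega$. By Theorem \ref{T1}, the map from the data to $\int_0^1Du(x_0,t)dt$ is continuous on the $(\tilde q,\tilde s)$ data space. It is not zero: use \eqref{stat} with $w$ a cut-off of $(x_N-\phi(x'))e_1$, which is of class $C^{1,\nu}$. By density, it is nonzero at some smooth compactly supported data. For these data, the hypothesis and uniqueness give $U=\int_0^1u\,dt\in B^{s+2}_D$, and $\nabla U_i(x_0)\ne0$ for some $i$. Since $U_i$ is $C^1$ and vanishes on $\pd\Omega$, we have $n=\pm\nabla U_i/|\nabla U_i|$ near $x_0$. By (B4), the trace of $\nabla U_i$ is in $B^{s+1-1/q}_{q,1}(\pd\Omega)$. Hence $n$ has this regularity near $x_0$. Compactness of $\pd\Omega$ finishes the proof.
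\end{proof}

\section{Local well-posedness. Proof of Theorem \ref{T3}}\label{s6}
From now on $N/q-1\le s<1/q$. Thus $B^{s+1}$ is an algebra, $B^{s+2}\hookrightarrow W^1_\infty\cap C^1$, and $B^s\hookrightarrow W^{-1}_q$. For a weight $w=e^{-\delta|x|}$ and a pair in the class \eqref{class},
\begin{equation}\label{L2loc}
\int\rho|v|^2w^2\,dx\le C\|\rho v\|_{W^{-1}_q}\|w^2v\|_{W^1_{q'}}\le C_\delta\|\rho v\|_{B^s}\|v\|_{B^{s+2}}\in L_1(0,T).
\end{equation}

\subsection{Lagrangian coordinates}
For $u\in E_T$ put
\[
U=\int_0^tu\,d\tau,\qquad X=\mathrm{id}+U,\qquad Z=DU,\qquad J=\det(I+Z).
\]
The Lagrangian form of \eqref{NS} is
\begin{equation}\label{Lag}
\begin{gathered}
\pd_t(\rho_0u)+Lu=\dv\CN(u),\qquad\rho_0u|_{t=0}=m_0,\\
\CN(u)=\CQ(Z)Du-\bigl(P(\rho_0/J)-P(\rho_*)\bigr)\cof(I+Z).
\end{gathered}
\end{equation}
We seek $u\in E_T$ with $\rho_0u\in W^1_1((0,T),B^s)$. For a solution of \eqref{NS}, we write $d(t)=\|(\rho-\rho_*,\rho v)(t)\|_{\CH^s}$.

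\begin{lem}\label{EL}
There are $\eps_1,C>0$, independent of $T$ and of the data, with the following properties.

\textup{(1)} If $u$ solves \eqref{Lag} and $\|u\|_{E_T}\le\eps_1$, then $(\rho,v)=(\rho_0/J,u)\circ X^{-1}$ is a solution of \eqref{NS} on $[0,T]$, with
\[
\|v\|_{E_T}\le C\|u\|_{E_T},\qquad d(t)\le C\|(\rho_0/J-\rho_*,\rho_0u)(t)\|_{\CH^s}.
\]
It depends continuously on $\rho_0-\rho_*\in B^{s+1}$, $u\in E_T$ and $\rho_0u\in C([0,T],B^s)$.

\textup{(2)} Every solution of \eqref{NS} with $\|v\|_{E_T}\le\eps_1/C$ arises in this way, and $\|u\|_{E_T}\le C\|v\|_{E_T}$.
\end{lem}
\begin{proof}
Let $U\in B^{s+2}_D$ be small. Its extension by zero has Lipschitz constant at most $1/2$. Hence $X=\mathrm{id}+U$ is a bi-Lipschitz map of $\BR^N$ which fixes $\BR^N\setminus\Omega$, and Lemma \ref{change} applies to $X:\Omega\to\Omega$ with $\sigma=s+1$.

For $f\in C_0^\infty(\overline\Omega)$, the maps $U\mapsto f\circ X^{\pm1}$ are continuous in $L_q$ and bounded in $B^{s+2}$. They are therefore continuous in $B^{s+1}$. By density, $(f,U)\mapsto f\circ X^{\pm1}$ is jointly continuous for $f\in B^{s+1}$. By the chain rule, the same holds in $B^{s+2}$. By Piola's identity, $(g,U)\mapsto(X^\sharp)^{\pm1}g$ is continuous in $B^s$. Since $\rho_0u=X^\sharp(\rho v)$, this proves the bounds and the continuity in (1).

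Given a small $v\in E_T$, the iterates $U_0=0$, $U_{k+1}=\int_0^tv\circ(\mathrm{id}+U_k)d\tau$ satisfy $\|U_k(t)\|_{B^{s+2}}\le C\|v\|_{E_T}$. They converge uniformly to the displacement $U$ of the flow of $v$, which obeys the same bound by the Fatou property. Thus $u=v\circ X$ belongs to $E_T$, with the bound stated in (2).

It remains to compare the equations. By \eqref{L2loc}, which applies equally to $(\rho_0,u)$, both velocities are locally square integrable in space and time. By mollification, both weak formulations extend to compactly supported continuous test functions with $\nabla\varphi\in L_\infty$ and $\pd_t\varphi\in L_2$. This class contains the compositions of smooth test functions with $X^{\pm1}$, and $\pd_t(\varphi\circ X)=(\pd_t\varphi+v\cdot\nabla\varphi)\circ X$. So the mass equation is equivalent to $J\,\rho\circ X=\rho_0$. By \eqref{piola}, the momentum equation is then equivalent to \eqref{Lag}.
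\end{proof}

\subsection{The fixed point}
\begin{proof}[Proof of Theorem \ref{T3}]
Let $T\le1$, and let $u,\tilde u$ lie in the ball of small radius $\eps\le\eps_1$ in $E_T$. Since $\sup_t\|Z\|_{B^{s+1}}\le C\|u\|_{E_T}$ and $\CQ(0)=0$, the algebra and composition properties give
\begin{align*}
\|\CN(u)-\CN(\tilde u)\|_{L_1((0,T),B^{s+1})}&\le C(\eps+T)\|u-\tilde u\|_{E_T},\\
\|\CN(0)\|_{L_1((0,T),B^{s+1})}&\le CT\|\rho_0-\rho_*\|_{B^{s+1}}.
\end{align*}
The constants depend on $\rho_0$ only through $\inf\rho_0$ and a bound for $\|\rho_0-\rho_*\|_{B^{s+1}}$.

Let $\Gamma(u)$ solve \eqref{lame} with $\eta=\rho_0$ and $G=\dv\CN(u)$. By Proposition \ref{L1}, $\Gamma$ has Lipschitz constant at most $1/2$ if $\eps$ and $T$ are small. Also $\|\Gamma(0)\|_{E_T}\to0$ as $T\to0$. Choose $T$ so that this norm is at most $\eps/4$. Then $\Gamma$ has a unique fixed point in the ball, and $\|u\|_{E_T}\le2\|\Gamma(0)\|_{E_T}$.

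By the last assertion of Proposition \ref{L1}, $\Gamma$ is locally Lipschitz in $(\rho_0,m_0)$, uniformly on the ball. Hence the same $\eps$ and $T$ serve for nearby data, and $u$ is a Lipschitz function of the data. By \eqref{Lag}, so is $\rho_0u\in W^1_1((0,T),B^s)$. Lemma \ref{EL}(1) now gives existence and continuous dependence.

By Lemma \ref{EL}(2), any solution with the same data comes from this fixed point on a short interval. The same argument applies from any later time at which the values of $(\rho,\rho v)$ agree. Since $(\rho,\rho v)$ is continuous in time, uniqueness follows.
\end{proof}

The proof also gives $T_0\in(0,1]$ and $d_0,C>0$ such that, whenever $d(0)\le d_0$, the fixed point exists on $[0,T_0]$ and
\begin{equation}\label{small}
\|u\|_{E_{T_0}}+\|v\|_{E_{T_0}}+\sup_{t\le T_0}d(t)\le Cd(0).
\end{equation}
To justify the energy identity we need one more property, obtained by Angenent's parameter trick \cite{An}.

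\begin{lem}\label{treg}
The fixed point satisfies $tu\in L_\infty((0,T),B^{s+2})$.
\end{lem}
\begin{proof}
For $\mu<1$ close to $1$, the function $u_\mu(t)=\mu u(\mu t)$ lies in the same ball. It solves \eqref{lame} with $\eta=\rho_0/\mu$, the same $m_0$, and the right side $\dv\CN(u_\mu)$ with its pressure term multiplied by $\mu$. By Proposition \ref{L1}, $\|u_\mu-\Gamma(u_\mu)\|_{E_T}\le C(1-\mu)$. Hence $\|u_\mu-u\|_{E_T}\le2C(1-\mu)$.

The function $g(x)=e^x\|u(e^x)\|_{B^{s+2}}$ is integrable on $(-\infty,\log T)$, and the last bound gives $\int|g(x-h)-g(x)|dx\le Ch$ for small $h>0$. So $g$ agrees almost everywhere with a function of bounded variation, and is essentially bounded.
\end{proof}

\section{Global well-posedness. Proof of Theorem \ref{T4}}
After dividing the equations by $\rho_*$, we may assume $\rho_*=1$. Let $q\ge2$, and put
\[
c_*=P'(1),\qquad\kappa=\frac{c_*}{2(2\alpha+\beta)},\qquad e_0=\|\rho_0-1\|_{L_2}+\|m_0\|_{W^{-1}_2}.
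\]

\subsection{Damping up to an $L_2$ term}
We use the effective velocity of Hoff \cite{Ho} and Haspot \cite{Ha}, in the form adapted to the Dirichlet condition in \cite{SWZ}.

\begin{prop}\label{damp}
Let $1/2\le\eta\le2$ and $\|\eta-1\|_{B^{s+1}}\le1$. Suppose that $u\in E_T$, $(a,\eta u)\in W^1_1((0,T),\CH^s)$, and
\begin{equation}\label{lin}
\pd_ta+\dv u=F,\qquad\pd_t(\eta u)+Lu+c_*\nabla a=G.
\end{equation}
Then, with $C$ independent of $T$ and $\eta$,
\begin{multline*}
\|(a,\eta u)(T)\|_{\CH^s}\le Ce^{-\kappa T}\|(a,\eta u)(0)\|_{\CH^s}\\
+C\int_0^Te^{-\kappa(T-t)}\bigl(\|(F,G)\|_{\CH^s}+\|(a,u)\|_{L_2}\bigr)dt.
\end{multline*}
\end{prop}
\begin{proof}
Write $[f]_Y=\int_0^Te^{\kappa t}\|f\|_Ydt$, and let
\[
\mathcal D=\|(a,\eta u)(0)\|_{\CH^s}+[(F,G)]_{\CH^s}+[a]_{L_q}+[u]_{W^1_q}.
\]
Put $W=-\Lambda^{-1}\nabla a$ and $z=u-c_*W$. By Propositions \ref{res} and \ref{ell},
\begin{gather*}
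\|W\|_{B^{s+2}}\le C\|a\|_{B^{s+1}},\qquad\|W\|_{W^1_q}\le C\|a\|_{L_q},\\
\|\pd_tW\|_{W^1_q}\le C\|F-\dv u\|_{L_q}.
\end{gather*}
The system becomes
\begin{equation}\label{az}
\pd_t(\eta z)+Lz=G+c_*(\alpha W-\eta\pd_tW),\qquad\pd_ta+c_*\dv W=F-\dv z.
\end{equation}
Apply \eqref{L1est} with $\gamma=2$ to $e^{(\kappa+2)t}z$. This adds $(\kappa+2)\eta z$ to the right side of the first equation. By \eqref{etaf},
\begin{equation}\label{zest}
e^{\kappa T}\|\eta z(T)\|_{B^s}+[z]_{B^{s+2}}\le C\mathcal D.
\end{equation}

Next take $\Phi$ from Lemma \ref{flat}, and put $b=(\CE a)\circ\Phi$. By \eqref{comm}, $V=r^{-1}\CE W$ satisfies
\[
\Lambda V+\nabla\CE a=\CE'(W,DW,a),\qquad\dv V=\CE\dv W+\CE'W.
\]
So \eqref{bentK} gives
\[
\|(\CE\dv W)\circ\Phi-K_0b\|_{B^{s+1}}\le C_0\delta\|b\|_{B^{s+1}}+C_\delta\bigl(\|W\|_{B^{s+1}}+\|a\|_{B^s}+\|a\|_{L_q}\bigr).
\]
Since $a=\CR(b\circ\Phi^{-1})$, we have $\|a\|_{B^{s+1}}\le C_\delta\|b\|_{B^{s+1}}$. By interpolation inequalities, the last term is thus at most $\delta\|b\|_{B^{s+1}}+C_\delta\|a\|_{L_q}$. The second equation in \eqref{az} now gives
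\[
\|\pd_tb+c_*K_0b\|_{B^{s+1}}\le c_*(C_0+1)\delta\|b\|_{B^{s+1}}+C_\delta\bigl(\|F-\dv z\|_{B^{s+1}}+\|a\|_{L_q}\bigr).
\]
Because $\Pi$ is a projection,
\[
e^{-tc_*K_0}=e^{-tc_*/(\alpha+\beta)}(I-\Pi)+e^{-tc_*/(2\alpha+\beta)}\Pi.
\]
On $B^{s+1}(\HS)$ this has norm $O(e^{-2\kappa t})$, with a constant independent of $\delta$. Use Duhamel's formula, fix $\delta$ small enough to absorb the term containing $b$, and insert \eqref{zest}. We obtain
\[
e^{\kappa T}\|a(T)\|_{B^{s+1}}+[a]_{B^{s+1}}\le C\mathcal D.
\]
Together with \eqref{zest}, \eqref{etaf} and $u=z+c_*W$, this yields
\[
e^{\kappa T}\|(a,\eta u)(T)\|_{\CH^s}+[a]_{B^{s+1}}+[u]_{B^{s+2}}\le C\mathcal D.
\]
Finally, since $q\ge2$ and $B^{s+1}\hookrightarrow L_\infty$, for every $\eps>0$ we have
\[
\|a\|_{L_q}+\|u\|_{W^1_q}\le\eps(\|a\|_{B^{s+1}}+\|u\|_{B^{s+2}})+C_\eps\|(a,u)\|_{L_2}.
\]
Insert this in $\mathcal D$ and absorb.
\end{proof}

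\subsection{The energy estimate}
The initial kinetic energy may be infinite. We first show that it becomes finite at once.

\begin{lem}\label{energy}
There are $d_1,C>0$ such that every solution on $[0,T]$, $T\ge1$, with $\sup_td(t)\le d_1$ satisfies
\[
\int_{t'}^{t''}\|(\rho-1,v)\|_{L_2}dt\le Ce_0\qquad(0\le t'\le t''\le T,\ t''-t'\le1).
\]
\end{lem}
\begin{proof}
Take $d_1\le d_0$. By uniqueness, from any starting time the solution is given for a time $T_0$ by the fixed point of Section \ref{s6}. Let $w=e^{-\delta|x|}$ with $0<\delta\le1$. The constants below do not depend on $\delta$.

\emph{Step 1.} Let $T_1\le T_0$ and $H(t)=\int_0^t\CN(u)d\tau$. Integration of \eqref{Lag} gives $\rho_0u+LU=m_0+\dv H$. Pair this with $w^2u=w^2\pd_tU$ and integrate in time. This is legitimate because $U\in W^1_1((0,T_1),W^1_\infty)$ has zero trace. We get
\begin{align*}
&\int_0^t\!\!\int\rho_0w^2|u|^2+\frac12\int w^2\,\BS(DU(t)):DU(t)+\int_0^t\!\!\int\BS(DU):(u\otimes\nabla w^2)\\
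&\qquad=\langle m_0,w^2U(t)\rangle-\int H(t):D(w^2U(t))+\int_0^t\!\!\int\CN(u):D(w^2U).
\end{align*}
Let $M_1=\sup_{t\le T_1}\|wU\|_{W^1_2}$ and $M_2=\|wu\|_{L_2(\Omega\times(0,T_1))}$. Both are finite, the second by \eqref{L2loc}. By \eqref{coer}, the second term on the left is at least $c\|wU(t)\|_{W^1_2}^2-CT_1M_2^2$. The third is at most $CT_1^{1/2}M_1M_2$ in absolute value. Pointwise, $|\CN(u)|\le C(|Z||Du|+|Z|+|\rho_0-1|)$, so \eqref{small} gives
\[
\int_0^{T_1}\|w\CN(u)\|_{L_2}dt\le C\bigl((d_1+T_1)M_1+e_0\bigr).
\]
Consequently,
\[
M_1^2+M_2^2\le Ce_0M_1+C(d_1+T_1^{1/2})(M_1^2+M_2^2).
\]
Fix $T_1$ and $d_1$ small. Then $M_1+M_2\le Ce_0$, and we let $\delta\to0$. As $|\rho_0/J-1|\le C(|\rho_0-1|+|Z|)$, it follows that
\begin{equation}\label{first}
\int_0^{T_1}\|(\rho-1,v)\|_{L_2}^2dt\le Ce_0^2.
\end{equation}

\emph{Step 2.} Let
\[
e=\tfrac12\rho|v|^2+\rho\int_1^\rho\frac{P(\xi)-P(1)}{\xi^2}d\xi.
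\]
For small $d_1$, this is comparable to $|v|^2+|\rho-1|^2$, because $P'(1)>0$. By \eqref{first}, there is $t_1\in(0,T_1)$ with $\int e(t_1)\,dx\le Ce_0^2$.

Cover $[t_1,T]$ by finitely many Lagrangian intervals, each used only away from its initial time. On them Lemma \ref{treg} shows that $u$ and $v$ are bounded in $B^{s+2}$, and that $\pd_t(\rho_0u)$ is the divergence of a bounded function. After mollifying in time, we may therefore test \eqref{Lag} with $(w^2\circ X)u$. We add the identity
\[
\pd_t\Bigl(\rho_0\int_1^{\rho_0/J}\frac{P(\xi)-P(1)}{\xi^2}d\xi\Bigr)=-\bigl(P(\rho_0/J)-P(1)\bigr)\pd_tJ,
\]
multiplied by $w^2\circ X$, and return to Eulerian coordinates. The result is
\[
\frac d{dt}\int w^2e+\int\BS(Dv):D(w^2v)=\int\bigl(e+P(\rho)-P(1)\bigr)v\cdot\nabla w^2.
\]
By the symmetry of $\BS$ and \eqref{coer}, the second term equals
\[
\int\BS(D(wv)):D(wv)-\int\BS(v\otimes\nabla w):(v\otimes\nabla w)\ge-C\delta^2\|wv\|_{L_2}^2.
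\]
Hence $\frac d{dt}\int w^2e\le C\delta(1+\|v\|_{L_\infty})\int w^2e$. Apply Gronwall's inequality and let $\delta\to0$. This gives $\int e(t)\,dx\le Ce_0^2$ on $[t_1,T]$, which with \eqref{first} proves the lemma.
\end{proof}

\subsection{Iteration}
\begin{proof}[Proof of Theorem \ref{T4}]
Let $T\ge1$, to be fixed below. Iterating \eqref{small}, we find $d_*>0$ and $C_T$ such that a solution with $d(t_0)\le d_*$ continues to $[t_0,t_0+T]$, with
\begin{equation}\label{step}
\sup_{t_0\le t\le t_0+T}d(t)+\int_{t_0}^{t_0+T}\|v\|_{B^{s+2}}dt\le C_Td(t_0)\le d_1.
\end{equation}
After decreasing $d_*$, Lemma \ref{EL}(2) provides Lagrangian coordinates based at $t_0$ on this whole interval. Put $\eta=\rho(t_0)$ and $a=\eta/J-1$. Then $(a,u)$ solves \eqref{lin} with
\[
F=\dv u-(1+a)\tr\bigl(Du\,(I+Z)^{-1}\bigr),\qquad G=\dv\bigl(\CN(u)+c_*aI\bigr).
\]
Both $F$ and $\CN(u)+c_*aI$ are affine in $Du$ and vanish to second order at $(a,Z,Du)=0$. So the $L_1((t_0,t_0+T),\CH^s)$ norm of $(F,G)$ is at most $C_T'd(t_0)^2$.

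Suppose that $d\le d_1$ on $[0,t_0]$ as well. Proposition \ref{damp} and Lemmas \ref{EL} and \ref{energy} give
\[
d(t_0+T)\le C_1e^{-\kappa T}d(t_0)+C_1C_T'd(t_0)^2+C_1e_0,
\]
where $C_1$ is independent of $T$ and $t_0$. Fix $T$ with $C_1e^{-\kappa T}\le1/4$, and then decrease $d_*$ so that $C_1C_T'd_*\le1/4$. Thus
\[
d(t_0+T)\le\tfrac12d(t_0)+C_1e_0.
\]
If $I_0$ is so small that $M=\max\{d(0),2C_1e_0\}\le d_*$, induction shows that the solution exists on $[0,kT]$ and that $d(kT)\le M$ for every $k$. The asserted estimate follows from \eqref{step}.
\end{proof}

\end{document}
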